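\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Sym}{\operatorname{Sym}}
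\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Tensor products of tautological bundles]{Tensor products of tautological bundles on Hilbert schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tensor product of $k$ tautological bundles on the Hilbert scheme of $n$ points on a surface $X$, with no restriction on $n$ or $k$. Its cohomology is governed by the higher direct images on $X^k$ of the structure sheaf of the $k$-th fiber power of the universal family, and we determine all of these sheaves. If $p_g=q=0$, the cohomology in question is that of a vector bundle on the reduced subscheme of $X^k$ where the coordinates take at most $n$ values. On any projective surface, we compute the cohomology of all Schur functors of the tautological bundle of a sufficiently positive line bundle.
\end{abstract}

\maketitle

\section{Introduction}

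A vector bundle $F$ on a smooth projective surface $X$ induces a tautological bundle $F^{[n]}$ on the Hilbert scheme of points $X^{[n]}$. Since Danila's work on Le Potier's strange duality (see \cite{D1}), it has been an open problem to express the groups:
\begin{equation}
\label{eqn:problem}
H^*\left(X^{[n]}, F_1^{[n]} \otimes \dots \otimes F_k^{[n]}\right)
\end{equation}
in terms of the surface. Their Euler characteristics are accessible by localization (\cite{EGL}, \cite{A}). The results on the groups themselves include:

\begin{itemize}
\item formulas for $k=1$, for tensor squares and for exterior powers, by Danila and Scala (\cite{D1}, \cite{S1}),

\item formulas for $H^0$ when $k \leq n$, and for $H^{2n}$, by Danila and Krug (\cite{D2}, \cite{K}),

\item descriptions by long exact sequences when $n=2$ or $k=3$, by Krug (\cite{K}),

\item a spectral sequence for symmetric powers when $n=2$ or $k\leq 4$, by Scala (\cite{S2}),

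\item for symmetric powers of $F^{[n]}$, with $F$ a sufficiently positive line bundle, a description of $H^0$ by Choi--Lacini--Park--Sheridan (\cite{CLPS}), and of all cohomology groups when $n\leq 3$ by Choi--Park (\cite{CP}).
\end{itemize}

The approach of Scala and Krug is to transport the bundles to $X^n$, using the theorems of Haiman (\cite{H1}, \cite{H2}). The outcome is a kernel of successive operators along the diagonals, and the images of these operators are hard to control as $n$ and $k$ grow. In the cases listed above, Scala overcame this by a filtration with explicit quotients on the direct image under the Hilbert--Chow morphism. He suggested in \cite{S2} that a structure theorem of this kind should exist for arbitrary tensor products.

\medskip

In this paper we treat all $n$ and $k$, and the answer lives on $X^k$. Let $Z_{n,k}$ be the $k$-th fiber power of the universal subscheme, and let $\pi: Z_{n,k} \rightarrow X^k$ be the projection. Then \eqref{eqn:problem} is the hypercohomology of $R\pi_*\CO_{Z_{n,k}} \otimes (F_1 \boxtimes \dots \boxtimes F_k)$. Consider the reduced subschemes:
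$$
W_t = \{(x_1,\dots,x_k) \text{ with at most } t \text{ distinct coordinates}\} \subset X^k
$$
Our main result, Theorem \ref{thm:main}, is the formula:
\begin{equation}
\label{eqn:intro}
R^i\pi_*\CO_{Z_{n,k}} \cong \bigoplus_{a+2b=i} \Lambda^a H^1(X,\CO_X) \otimes S^b H^2(X,\CO_X) \otimes \CO_{W_{n-a-b}}
\end{equation}
Thus if $p_g=q=0$, for example on rational and Enriques surfaces, we have:
$$
H^*\left(X^{[n]}, F_1^{[n]} \otimes \dots \otimes F_k^{[n]}\right) \cong H^*\left(W_n, F_1\boxtimes \dots \boxtimes F_k\right)
$$
for arbitrary vector bundles. In degree $0$ this holds on every projective surface, which removes the hypothesis $k\leq n$ from the theorem of Danila and Krug. On every projective surface, Theorem \ref{thm:positive} gives the cohomology of all tensor powers and Schur functors of $F^{[n]}$ once the line bundle $F$ is sufficiently positive, with a threshold independent of $k$. For symmetric powers, the answer is a sum of coordinate rings of secant varieties, as it is for $n\leq 3$ in \cite{CP}.

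\medskip

Behind \eqref{eqn:intro} is a structure theorem for arbitrary tensor products, Theorem \ref{thm:filtration}, in which sections are filtered by the number of distinct points $x_i$. Two questions are not settled here. For symmetric powers, Scala also predicted the quotients of a finer filtration, indexed by partitions of $k$, and we do not prove this refinement. Moreover, when $p_g+q>0$ and the $F_i$ are arbitrary, \eqref{eqn:intro} computes the second page of a spectral sequence converging to \eqref{eqn:problem}, and we do not claim that it degenerates. The sections are arranged as follows:

\begin{itemize}
\item In Section \ref{sec:hilb} we describe the schemes $Z_{n,k}$ and state the main theorem

\item In Section \ref{sec:nested} we use nested Hilbert schemes to prove a vanishing statement for line bundles without cohomology

\item In Section \ref{sec:filtration} we apply it to $\BP^1\times \BA^1$, and deduce the structure theorem

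\item In Section \ref{sec:images} we prove \eqref{eqn:intro}, and a version twisted by a line bundle

\item In Section \ref{sec:positive} we treat positive line bundles and secant varieties
\end{itemize}

\section{The Hilbert Scheme with Marked Points}
\label{sec:hilb}

\subsection{}
Let $X$ be a smooth connected quasi-projective surface over $\BC$. Every finite subset of $X$ lies in an affine open set. The Hilbert scheme $X^{[n]}$ is smooth and irreducible of dimension $2n$, and the Hilbert--Chow morphism:
$$
\rho : X^{[n]} \longrightarrow X^{(n)} = X^n/\fS_n
$$
is projective and birational (\cite{F}). If $U \subset X$ is affine, the algebra $\CO(U^{(n)})$ is generated by the \textbf{power sums} $p_h(z_1+\dots+z_n) = \sum h(z_i)$, for $h\in \CO(U)$.

For a line bundle $L$ on $X$, the bundle $L^{\boxtimes n}$ descends to a line bundle $L_{(n)}$ on $X^{(n)}$. We keep the same symbol for its pull-backs. Quotient singularities are rational, so:
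\begin{equation}
\label{eqn:sym}
H^*(X^{[n]},L_{(n)}) = H^*(X^{(n)},L_{(n)}) = \Sym^n H^*(X,L)
\end{equation}
Here and below, $\Sym$ denotes the symmetric power in the graded sense.

\subsection{}
Let $Z_n \subset X^{[n]} \times X$ be the universal subscheme. It is finite and flat over $X^{[n]}$, and the \textbf{tautological bundle} $F^{[n]}$ is the direct image of the pull-back of $F$ to $Z_n$. We set:
$$
Z_{n,k} = Z_n \times_{X^{[n]}} \dots \times_{X^{[n]}} Z_n \ \subset \ X^{[n]} \times X^k
$$
Its points are tuples $(\xi,x_1,\dots,x_k)$ with all $x_i \in \xi$. We write $[k] = \{1,\dots,k\}$, and $Z_{n,S} \subset X^{[n]}\times X^S$ when the factors are indexed by a finite set $S$. All projections to $X^k$ will be called $\pi$. By the projection formula:
\begin{equation}
\label{eqn:leray}
H^*\left(X^{[n]}, F_1^{[n]} \otimes \dots \otimes F_k^{[n]}\right) = \BH^*\left(X^k, R\pi_*\CO_{Z_{n,k}} \otimes (F_1\boxtimes \dots \boxtimes F_k)\right)
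\end{equation}
We will use the following theorem of Scala (\cite{S1}, see also \cite{K}), which rests on Haiman's vanishing theorem \cite{H2}. For any vector bundles $F_1,\dots,F_k$ on $X$:
\begin{equation}
\label{eqn:haiman}
R^i\rho_*\left(F_1^{[n]} \otimes \dots \otimes F_k^{[n]}\right) = 0 \qquad \text{for all } i>0
\end{equation}

\subsection{}
For a set partition $\alpha$ of $[k]$, let $|\alpha|$ be its number of blocks. Let $X^\alpha \cong X^{|\alpha|}$ be the partial diagonal of $X^k$ on which the coordinates are constant along each block. We define:
$$
W_t = \bigcup_{|\alpha| \leq t} X^\alpha \quad \text{(reduced)}, \qquad \CJ_t = \text{the ideal sheaf of } W_t, \qquad \CG_t = \CJ_{t-1}/\CJ_t
$$
Unless we say otherwise, $k\geq 1$. Then $W_t$ is empty for $t\leq 0$, and equals $X^k$ for $t\geq k$. Restriction embeds $\CG_t$ in $\bigoplus_{|\alpha|=t} \CO_{X^\alpha}$. If $|\alpha| = t\leq n$, consider:
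$$
Y_\alpha = X^\alpha \times X^{(n-t)} \longrightarrow X^{(n)} \times X^k, \qquad (y,\eta) \mapsto (y_1+\dots+y_t+\eta, \ y)
$$
where $y_1,\dots,y_t$ are the values of $y$ on the blocks. This is a closed embedding, since $p_h(\eta)$ is the difference of $p_h(y_1+\dots+y_t+\eta)$ and $\sum h(y_s)$.

\begin{lemma}
\label{lem:components}
The scheme $Z_{n,k}$ is reduced. It has one irreducible component $Z_\alpha$ for each $\alpha$ with $|\alpha|\leq n$, and $\rho \times \id$ induces a proper birational morphism $Z_\alpha \rightarrow Y_\alpha$. Inside $Z_{n,k}$ we have the equality of sets:
\begin{equation}
\label{eqn:preimage}
\pi^{-1}(W_t) = \bigcup_{|\alpha|\leq t} Z_\alpha
\end{equation}
\end{lemma}

\begin{proof}
The morphism $Z_{n,k} \rightarrow X^{[n]}$ is finite, flat and generically \'etale. Hence $Z_{n,k}$ is reduced and all its components dominate $X^{[n]}$. Over the locus of reduced $\xi$, it is the disjoint union of the subsets where the coincidences among the $x_i$ are exactly those prescribed by a given $\alpha$. Each of these maps isomorphically to a dense open subset of $Y_\alpha$, and $Z_\alpha$ is its closure.

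For any set partition $\beta$, the subscheme $\pi^{-1}(X^\beta)$ is isomorphic to $Z_{n,|\beta|}$ over $X^{[n]}$. So it is the closure of its part over the reduced $\xi$, which is the union of the $Z_\alpha$ with $X^\alpha \subset X^\beta$. This gives \eqref{eqn:preimage}.
\end{proof}

\subsection{}
If $X$ is projective, we write $\oH = H^1(X,\CO_X) \oplus H^2(X,\CO_X)$, a graded vector space in degrees $1$ and $2$. The following is our main result. Its proof is completed in Subsection \ref{sub:proofmain}.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective surface. For all $n,k\geq 1$, there is an $\fS_k$-equivariant isomorphism of graded coherent sheaves on $X^k$:
$$
R^*\pi_*\CO_{Z_{n,k}} \cong \bigoplus_{j=0}^{n-1} \Sym^j \oH \otimes \CO_{W_{n-j}}
$$
\end{theorem}

Together with \eqref{eqn:leray}, it immediately implies:

\begin{corollary}
\label{cor:main}
Let $F_1,\dots,F_k$ be vector bundles on a smooth projective surface $X$. Put $E = F_1^{[n]} \otimes \dots \otimes F_k^{[n]}$ and $\mathbf{F} = F_1 \boxtimes \dots \boxtimes F_k$. There is a spectral sequence:
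$$
E_2^{p,i} = \bigoplus_{j=0}^{n-1} (\Sym^j \oH)^i \otimes H^p(W_{n-j},\mathbf{F}) \quad \Longrightarrow \quad H^{p+i}(X^{[n]},E)
$$
In particular, $H^0(X^{[n]},E) \cong H^0(W_n,\mathbf{F})$. If $p_g(X)=q(X)=0$, then for all $p$:
$$
H^p(X^{[n]},E) \cong H^p(W_n,\mathbf{F})
$$
\end{corollary}

\begin{remark}
For $k=2$, the only nonempty $W_t$ other than $X^2$ is the diagonal. The second page is then the sum of $H^*(F_1)\otimes H^*(F_2) \otimes \Sym^{n-2}H^*(\CO_X)$ and $H^*(F_1\otimes F_2) \otimes \Sym^{n-1}\oH$, in agreement with Scala's formula for tensor squares in \cite{S1}.
\end{remark}

\section{The Nested Hilbert Scheme}
\label{sec:nested}

\subsection{}
For $n\geq 2$, let $N$ be the \textbf{nested Hilbert scheme} of pairs $\xi' \subset \xi$ of lengths $n-1$ and $n$. It is smooth and irreducible of dimension $2n$ (\cite{C}, \cite{ES}). It comes with maps:
$$
p_+:N\longrightarrow X^{[n]}, \qquad p_-:N \longrightarrow X^{[n-1]}, \qquad r:N\longrightarrow X
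$$
where $r$ records the support of $I_{\xi'}/I_\xi$. These one-dimensional quotients form a line bundle $\CL$ on $N$. If $\gamma:N \rightarrow N\times X$ is the graph of $r$, we have an exact sequence of sheaves on $N\times X$, all flat over $N$:
\begin{equation}
\label{eqn:ses}
0 \longrightarrow \gamma_*\CL \longrightarrow p_+^*\CO_{Z_n} \longrightarrow p_-^*\CO_{Z_{n-1}} \longrightarrow 0
\end{equation}
The morphism $(p_+,r):N\rightarrow Z_n$ is proper and birational, and $Z_n$ has rational singularities (\cite{So}). Therefore:
\begin{equation}
\label{eqn:rational}
R(p_+,r)_*\CO_N = \CO_{Z_n}
\end{equation}

\subsection{}
In the other direction, we push forward by presenting $N$ as the projectivization of a two-term complex. For this technique, see \cite{ES}, \cite{EGL} and \cite[Section 3]{N}.

\begin{lemma}
\label{lem:push}
For $a\geq 0$, the complex $R(p_-,r)_*\CL^a$ on $X^{[n-1]}\times X$ lies in the thick subcategory generated by the derived tensor powers $\CO_{Z_{n-1}}^{\otimes b}$ with $0\leq b\leq a$.
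\end{lemma}

\begin{proof}
The subscheme $Z_{n-1}$ is Cohen--Macaulay of codimension $2$, so its ideal $\CI$ has a resolution $\CE_1\rightarrow \CE_0$ by vector bundles of ranks $e$ and $e+1$. By \cite{ES}, we have $N = \operatorname{Proj}(S^*\CI)$ and $\CL = \CO(1)$. Thus $N$ is the zero locus of a section of $\CE_1^\vee(1)$ on the projective bundle $\operatorname{Proj}(S^*\CE_0)$. It has codimension $e$, so the Koszul complex resolves $\CL^a$ by the bundles $\Lambda^i\CE_1 \otimes \CO(a-i)$ with $0\leq i\leq e$.

Since $a-i\geq -e$, these bundles have no higher direct images. Their direct images form the complex:
$$
\dots \longrightarrow \Lambda^2\CE_1 \otimes S^{a-2}\CE_0 \longrightarrow \CE_1\otimes S^{a-1}\CE_0 \longrightarrow S^a\CE_0
$$
This is the $a$-th symmetric power of $[\CE_1\rightarrow \CE_0]$, hence a direct summand of the derived tensor power $\CI^{\otimes a}$. We conclude using the triangle $\CI \rightarrow \CO \rightarrow \CO_{Z_{n-1}}$.
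\end{proof}

\begin{proposition}
\label{prop:acyclic}
Let $L$ be a line bundle on $X$ with $H^*(X,L)=0$. Then:
$$
R\pi_*\left(L_{(n)} \otimes \CO_{Z_{n,k}}\right) = 0 \qquad \text{for all } 0\leq k<n
$$
\end{proposition}

\begin{proof}
We use induction on $k$, for all $n$ at once. The case $k=0$ is \eqref{eqn:sym}. Let $k\geq 1$, so that $n\geq 2$. By \eqref{eqn:rational} and flat base change, the complex in question is the derived direct image under $r\times \id : N\times X^{k-1} \rightarrow X^k$ of the sheaf:
$$
p_+^*\left(L_{(n)} \otimes \CO_{Z_{n,k-1}}\right) = p_-^*L_{(n-1)} \otimes r^*L \otimes p_+^*\CO_{Z_{n,k-1}}
$$
Apply \eqref{eqn:ses} in each of the $k-1$ factors. This filters the above sheaf, with one quotient for each subset $T\subset \{2,\dots,k\}$. The quotient is supported on the copy of $N\times X^T$ where $x_i=r$ for $i\notin T$, and there it equals:
$$
\CL^a \otimes r^*L\otimes p_-^*\left(L_{(n-1)} \otimes \CO_{Z_{n-1,T}}\right), \qquad a = k-1-|T|
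$$
We must show that its derived direct image on $X\times X^T$ is zero. We first push it to $X^{[n-1]}\times X\times X^T$. By Lemma \ref{lem:push} and the projection formula, it suffices to treat the complexes:
$$
L_{(n-1)} \otimes \CO_{Z_{n-1}}^{\otimes b} \otimes \CO_{Z_{n-1,T}}, \qquad 0\leq b\leq a
$$
where tensor products are derived. Such a complex is the derived pull-back of $L_{(n-1)} \otimes \CO_{Z_{n-1,b+|T|}}$ along the diagonal map $X\times X^T \rightarrow X^b\times X^T$. Derived direct image along the factor $X^{[n-1]}$ commutes with this pull-back, because the projection is flat. As $b+|T|\leq k-1<n-1$, the result is zero by the induction hypothesis.
\end{proof}

\section{The Filtration by the Number of Points}
\label{sec:filtration}

\subsection{}
Consider the coherent sheaf:
$$
\CP_n = (\rho\times \id)_*\CO_{Z_{n,k}} \qquad \text{on } X^{(n)}\times X^k
$$
Its support is finite over $X^{(n)}$. Twisting it by $F_1\boxtimes \dots \boxtimes F_k$ and pushing forward to $X^{(n)}$ gives $\rho_*(F_1^{[n]}\otimes \dots \otimes F_k^{[n]})$, so a filtration of $\CP_n$ induces a filtration of all these sheaves. The higher direct images of $\CO_{Z_{n,k}}$ under $\rho \times \id$ also have support finite over $X^{(n)}$, and so they vanish by \eqref{eqn:haiman}. Hence:
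\begin{equation}
\label{eqn:reduce}
R\pi_*\left(L_{(n)}\otimes \CO_{Z_{n,k}}\right) = R\pi_*\left(L_{(n)}\otimes \CP_n\right)
\end{equation}
The varieties $Y_\alpha$ are normal, so Lemma \ref{lem:components} gives an embedding:
$$
\CP_n \hookrightarrow \bigoplus_{|\alpha|\leq n} \CO_{Y_\alpha}, \qquad g\mapsto (g_\alpha)
$$
Let $\CF^t = \CF^t\CP_n$ be the subsheaf of those $g$ with $g_\alpha=0$ whenever $|\alpha|<t$. Then:
$$
\CP_n = \CF^1 \supset \CF^2 \supset \dots \supset \CF^{n+1} = 0, \qquad \qquad \CF^t/\CF^{t+1} \subset \bigoplus_{|\alpha|=t} \CO_{Y_\alpha}
$$
We give a name to the last step of this filtration:
$$
\CA_t = \CF^t\CP_t \ \subset \ \bigoplus_{|\alpha|=t} \CO_{X^\alpha}
$$
It is a sheaf on $X^{(t)}\times X^k$ whose support is finite over both factors. Finally, let $\sigma: X^{(t)}\times X^{(n-t)} \rightarrow X^{(n)}$ be the addition of cycles.

\begin{theorem}
\label{thm:filtration}
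Let $X$ be a smooth quasi-projective surface and $1\leq t\leq n$. Then:
\begin{equation}
\label{eqn:filtration}
\CF^t/\CF^{t+1} = (\sigma\times \id)_*\left(\CA_t \boxtimes \CO_{X^{(n-t)}}\right) \qquad \text{and} \qquad \pi_*\CA_t = \CG_t
\end{equation}
as subsheaves of $\bigoplus_{|\alpha|=t}\CO_{Y_\alpha}$ and $\bigoplus_{|\alpha|=t}\CO_{X^\alpha}$, respectively.
\end{theorem}

\subsection{}
The main step toward Theorem \ref{thm:filtration} is to find generators for $\CA_t$. Let $U$ be a smooth connected affine surface. We write $Z_{t,k}(U)$ for the scheme attached to $U$, and $A_t(U)$ for the space of global sections of the corresponding sheaf $\CA_t$. Thus $A_t(U)$ consists of the functions on $Z_{t,k}(U)$ which vanish on every $Z_\alpha$ with $|\alpha|<t$. For $S\subset [k]$, let $D_S \subset \CO(U^k)$ be the ideal of functions which vanish whenever $x_i=x_j$ for two distinct elements $i,j\in S$.

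\begin{proposition}
\label{prop:generate}
For all $t\geq 1$ we have $A_t(U) = \sum_{|S|=t} \pi^*D_S$, where $\pi^*D_S$ denotes the vector space of pull-backs of elements of $D_S$.
\end{proposition}

The inclusion $\supset$ is clear, and both sides are zero if $k<t$. We assume $k\geq t$ from now until the end of the proof. We will start with $U=\BA^2$, which we partially compactify.

\begin{lemma}
\label{lem:onto}
Let $X=\BP^1\times \BA^1$, and let $L$ be the pull-back of $\CO_{\BP^1}(-1)$. For $S\subset [k]$, put $Z^S = Z_{t,S}\times X^{[k]\setminus S} \supset Z_{t,k}$. Then the restriction map:
$$
\bigoplus_{|S|=t} \pi_*\left(L_{(t)}\otimes \CO_{Z^S}\right) \longrightarrow \pi_*\left(L_{(t)} \otimes \CO_{Z_{t,k}}\right)
$$
is a surjection of quasi-coherent sheaves on $X^k$.
\end{lemma}

\begin{proof}
Let $\CI_i$ be the ideal of $Z^{\{i\}}$ in $X^{[t]}\times X^k$, and put $\CI_S = \bigotimes_{i\in S}\CI_i$. The sheaves $\CI_i$ and $\CO/\CI_i$ are flat over $X^{[t]}$, and for different $i$ they come from different factors of $X^k$. Hence the tensor product of the complexes $[\CI_i\rightarrow \CO]$ is a resolution $\CK^\bullet$ of $\CO_{Z_{t,k}}$, with $\CK^{-s} = \bigoplus_{|S|=s}\CI_S$. We get a spectral sequence:
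$$
E_1^{-s,i} = \bigoplus_{|S|=s} R^i\pi_*\left(L_{(t)}\otimes \CI_S\right) \quad \Longrightarrow \quad R^{i-s}\pi_*\left(L_{(t)}\otimes \CO_{Z_{t,k}}\right)
$$
It vanishes in two regions:

\begin{itemize}
\item $E_1^{-s,i}=0$ for $s<t$. Indeed, $\CI_S$ has a finite right resolution by sums of the sheaves $\CO_{Z^T}$ with $T\subset S$. Since $H^*(X,L)=0$, Proposition \ref{prop:acyclic} applies to each of them.

\item $E_1^{-s,i}=0$ for $i>t$. Indeed, $X^{[t]}$ is proper over the affine variety $(\BA^1)^{(t)}$, and a fiber consists of subschemes supported on a fixed finite union of lines. The subschemes of length $m$ supported at a given point form a family of dimension $m-1$ (\cite{B}), and the point moves on a curve. So the fibers have dimension at most $t$.
\end{itemize}

Therefore $E_1^{-t,t}$ is the only nonzero term of total degree $0$, and all differentials leaving it vanish. It follows that it surjects onto $\pi_*(L_{(t)}\otimes \CO_{Z_{t,k}})$.

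Now fix $S$ with $|S|=t$. The summands $\CI_T$ with $T\subset S$ form a subcomplex of $\CK^\bullet$ which resolves $\CO_{Z^S}$, and its spectral sequence vanishes in the same two regions. By naturality, the summand of $E_1^{-t,t}$ indexed by $S$ maps through $\pi_*(L_{(t)}\otimes \CO_{Z^S})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
Let first $U=\BA^2 \subset X = \BP^1\times \BA^1$. We keep the notation of Lemma \ref{lem:onto}, and trivialize $L$ over $U$. Take $g\in A_t(U)$.

On a component $Z_\alpha \subset Z_{t,k}(X)$ with $|\alpha|=t$, the support of $\xi$ is $\{x_1,\dots,x_k\}$. So $\pi^{-1}(U^k) \subset Z_{t,k}(X)$ is covered by two open sets, namely $Z_{t,k}(U)$ and the complement of all such components. The function $g$ vanishes on their intersection, and therefore extends by zero to a section of $L_{(t)}$ over $\pi^{-1}(U^k)$. Since $U^k$ is affine, Lemma \ref{lem:onto} shows that $g$ is a sum of products $uv$ of the following form: for some $S$ of size $t$, we have $u\in \CO(U^{[k]\setminus S})$, and $v$ is a section of $L_{(t)}$ over the preimage of $U^S$ in $Z_{t,S}(X)$. It is enough to show that $v$ is the pull-back of a function on $U^S$ which vanishes on all diagonals.

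Consider a component of $Z_{t,S}(X)$ indexed by a partition with fewer than $t$ blocks. At its general point, $\xi$ consists of $t$ points with distinct images in $\BA^1$, and one of them is different from all $x_i$. Moving this point along its copy of $\BP^1$ traces a complete curve in a fiber of $\pi$, on which $L_{(t)}$ has degree $-1$. Hence $v$ vanishes on all these components.

The one remaining component is proper and birational over $X^S$. On it, $v$ is therefore the pull-back of some $f\in \CO(U^S)$. By \eqref{eqn:preimage}, every point above a diagonal lies on one of the other components, where $v=0$. So $f$ vanishes on all diagonals, and $v$ is the pull-back of $f$ on every component. This settles the case $U=\BA^2$.

Let now $U$ be arbitrary, and put $A' = \sum_{|S|=t}\pi^*D_S \subset A_t(U)$. If $f\in D_S$ is nonzero at a point of $Z_{t,k}(U)$, then $\xi$ consists of the $t$ distinct points $x_i$ with $i\in S$. Thus:
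$$
p_h(\xi) \cdot \pi^*f = \pi^*\Big(f\cdot \sum_{i\in S}h(x_i)\Big)
$$
and $A'$ is an $\CO(U^{(t)})$-submodule of the finitely generated module $A_t(U)$. It suffices to prove equality after completing at an arbitrary cycle $z\in U^{(t)}$.

Choose a morphism $\varphi:U\rightarrow \BA^2$ which is \'etale at the points of $z$ and injective on them. It identifies the completed local rings of the two symmetric products at $z$ and $\varphi(z)$. After base change to this ring, it also identifies the two Hilbert schemes and their universal subschemes. By Lemma \ref{lem:components}:
$$
A_t(U) = \ker\Big[\CO(Z_{t,k}(U)) \longrightarrow \bigoplus_{|\beta|<t} \CO(Z_{t,|\beta|}(U))\Big]
$$
and this kernel commutes with flat base change. So the completion of $A_t(U)$ is generated by elements coming from $A_t(\BA^2)$. These lie in $A'$ by the case already treated, because $\varphi^*$ takes the ideals $D_S$ of $\BA^2$ into those of $U$.
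\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
It is enough to compare sections over $U^{(n)}\times U^k$ and over $U^k$, for $U\subset X$ affine. The ideal of $W_{t-1}$ contains all $D_S$ with $|S|=t$, and it pulls back into $A_t(U)$. By Proposition \ref{prop:generate}, it maps onto $A_t(U)$. The kernel is the ideal of $\pi(Z_{t,k}) = W_t$. This proves the second equality in \eqref{eqn:filtration}. The first one says that:
\begin{equation}
\label{eqn:affine}
\Gamma(\CF^t/\CF^{t+1}) = A_t(U) \otimes \CO(U^{(n-t)}) \quad \text{inside} \quad \bigoplus_{|\alpha|=t} \CO(U^\alpha)\otimes \CO(U^{(n-t)})
\end{equation}

To prove $\supset$, take $f\in D_S$ with $|S|=t$, and $h_1,\dots,h_m\in \CO(U)$. The function:
$$
f(x)\prod_{l=1}^m \Big(p_{h_l}(\xi) - \sum_{i\in S}h_l(x_i)\Big)
$$
on $Z_{n,k}(U)$ is a section of $\CF^t$. For $|\alpha|=t$, its component on $Y_\alpha$ is $f|_{U^\alpha} \otimes \prod_l p_{h_l}(\eta)$. This is clear if $S$ meets each block of $\alpha$ once, and otherwise both sides are zero. By Proposition \ref{prop:generate}, such elements span the right hand side of \eqref{eqn:affine}.

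To prove $\subset$, let $\CC$ be the cokernel of $\CG_t \rightarrow \bigoplus_{|\alpha|=t}\CO_{U^\alpha}$ on $U^k$. Let $g$ be a section of $\CF^t$, and write its image in $\Gamma(\CC)\otimes \CO(U^{(n-t)})$ as $\sum_l c_l\otimes \phi_l$, with the $\phi_l$ linearly independent. We need to show that all $c_l$ are zero.

Fix $x\in U^k$. Let $\eta\in U^{(n-t)}$ be a reduced cycle which avoids the coordinates of $x$. Choose an affine open $U'\subset U$ which contains these coordinates and avoids $\eta$. Taking the union with $\eta$ defines a morphism $Z_{t,k}(U') \rightarrow Z_{n,k}(U)$, which takes the component indexed by $\alpha$ into the component indexed by $\alpha$. So $g$ pulls back to an element of $A_t(U') = \Gamma(U'^k,\CG_t)$, whose components are $g_\alpha(\cdot,\eta)$. This means that:
$$
\sum_l \phi_l(\eta) \, c_l = 0 \quad \text{in the stalk } \CC_x
$$
The admissible $\eta$ are dense in $U^{(n-t)}$, so the vectors $(\phi_l(\eta))_l$ span the whole coordinate space. Hence every $c_l$ vanishes in $\CC_x$, and $x$ was arbitrary.
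\end{proof}

\section{Higher Direct Images}
\label{sec:images}

\subsection{}
\label{sub:proofmain}

From now on $X$ is projective. Write $H_m = H^*(X^{(m)},\CO) = \Sym^m(\BC\oplus \oH)$. Sorting tensors by the number of factors in $\oH$ gives:
$$
H_m = \bigoplus_{j=0}^m V_{m,j}, \qquad V_{m,j}\cong \Sym^j\oH
$$
Let $\varepsilon_t:H_n\rightarrow H_{n-t}$ be the map which applies the projection $\BC\oplus \oH\rightarrow \BC$ to the first $t$ tensor factors. It maps $V_{n,j}$ isomorphically onto $V_{n-t,j}$ if $j\leq n-t$, and kills $V_{n,j}$ otherwise. In particular, it is surjective.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:reduce}, we have to compute $R^*\pi_*\CP_n$. The maps $\CO\rightarrow \CP_n \rightarrow \bigoplus \CO_{Y_\alpha}$ on $X^{(n)}\times X^k$ induce $\fS_k$-equivariant maps:
\begin{equation}
\label{eqn:composite}
H_n\otimes \CO_{X^k} \stackrel{\Psi}{\longrightarrow} R^*\pi_*\CP_n \stackrel{\Phi}{\longrightarrow} \bigoplus_{|\alpha|\leq n} H_{n-|\alpha|}\otimes \CO_{X^\alpha}
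\end{equation}
The component of $\Phi\Psi$ indexed by $\alpha$ is $\varepsilon_{|\alpha|}$, tensored with the restriction of functions. Indeed, it is given by pull-back along the addition map $X^\alpha\times X^{(n-|\alpha|)}\rightarrow X^{(n)}$, and the K\"unneth components of positive degree on $X^\alpha$ vanish locally on $X^k$.

We claim that $\Psi$ is surjective and $\Phi$ is injective. Since $\sigma$ is finite and the support of $\CA_t$ is finite over $X^k$, Theorem \ref{thm:filtration} gives:
\begin{equation}
\label{eqn:graded}
R^*\pi_*\left(\CF^t/\CF^{t+1}\right) = H_{n-t}\otimes \CG_t \ \hookrightarrow \ \bigoplus_{|\alpha|=t} H_{n-t}\otimes \CO_{X^\alpha}
\end{equation}
The map $\CO\rightarrow \CP_n$ sends $\pi^*\CJ_{t-1}$ into $\CF^t$. By the previous paragraph, the resulting composition:
$$
H_n\otimes \CJ_{t-1} \longrightarrow R^*\pi_*\CF^t \longrightarrow H_{n-t}\otimes \CG_t
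$$
is $\varepsilon_t$ tensored with the quotient map, so it is surjective. Hence all connecting homomorphisms vanish, and we have exact sequences:
$$
0\longrightarrow R^*\pi_*\CF^{t+1} \longrightarrow R^*\pi_*\CF^t \longrightarrow H_{n-t}\otimes \CG_t \longrightarrow 0
$$
Thus the sheaves $R^*\pi_*\CF^t$ filter $R^*\pi_*\CP_n$. By descending induction on $t$, they all lie in the image of $\Psi$. By \eqref{eqn:graded}, a local section of $R^*\pi_*\CF^t$ which is killed by $\Phi$ lies in $R^*\pi_*\CF^{t+1}$. This proves the claim.

Therefore $R^*\pi_*\CP_n$ is the quotient of $H_n\otimes \CO_{X^k}$ by the kernel of \eqref{eqn:composite}. The composition respects the decomposition according to $j$. On the summand $V_{n,j}\otimes \CO_{X^k}$, it amounts to restricting functions to those $X^\alpha$ with $|\alpha|\leq n-j$. So the kernel is $\bigoplus_j V_{n,j}\otimes \CJ_{n-j}$, as required.
\end{proof}

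\subsection{}
The groups which occur in Danila's approach to strange duality are twisted by a line bundle $L_{(n)}$ (see the introduction of \cite{S2}). To cover them, put:
$$
\CG_t(L) = \pi_*\left(L_{(t)}\otimes \CA_t\right) \ \subset \ \bigoplus_{|\alpha|=t} L^{\boxtimes t}\big|_{X^\alpha}
$$
By Theorem \ref{thm:filtration}, a trivialization of $L$ over $U$ identifies this sheaf with $\CG_t$ over $U^k$.

\begin{proposition}
\label{prop:twisted}
For any line bundle $L$ on $X$, the graded sheaf $R^*\pi_*(L_{(n)}\otimes \CO_{Z_{n,k}})$ has an $\fS_k$-equivariant filtration with quotients:
$$
\Sym^{n-t}H^*(X,L)\otimes \CG_t(L), \qquad 1\leq t\leq \min(n,k)
$$
\end{proposition}

\begin{proof}
We have $\sigma^*L_{(n)} = L_{(t)}\boxtimes L_{(n-t)}$. By Theorem \ref{thm:filtration} and \eqref{eqn:sym}, the displayed sheaves are the higher direct images of $L_{(n)}\otimes \CF^t/\CF^{t+1}$. In view of \eqref{eqn:reduce}, it remains to show that $R^*\pi_*(L_{(n)}\otimes \CF^t)$ surjects onto them.

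For $S\subset [k]$ of size $t$, form the sheaves $\CF^t$, $\CF^{t+1}$ and $\CA_t$ using only the marked points indexed by $S$, and pull them back along $X^k\rightarrow X^S$. Call the results $\CF^t_S$, $\CF^{t+1}_S$ and $\CA_{t,S}$. A set of size $t$ has no partition with more than $t$ blocks, so $\CF_S^{t+1}=0$. Hence Theorem \ref{thm:filtration} describes $\CF_S^t$ itself, and it shows that the composition:
$$
\bigoplus_{|S|=t} \CF^t_S \longrightarrow \CF^t \longrightarrow \CF^t/\CF^{t+1}
$$
is obtained from $\bigoplus_S \CA_{t,S}\rightarrow \CA_t$ by applying $(\sigma\times \id)_*(-\boxtimes \CO)$. The latter map is surjective by Proposition \ref{prop:generate}, and the supports are finite over $X^k$. By the K\"unneth formula, the composition remains surjective after applying $R^*\pi_*(L_{(n)}\otimes -)$.
\end{proof}

\section{Positive Line Bundles and Secant Varieties}
\label{sec:positive}

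\subsection{}
For fixed $k$, Serre vanishing makes the spectral sequence of Corollary \ref{cor:main} degenerate once the bundles are positive enough. We will now show that the required positivity does not grow with $k$. Given a line bundle $F$, we put $V=H^0(X,F)$ and:
$$
Q_{t,k} = V^{\otimes k} \Big/ \left\{\text{sections of } F^{\boxtimes k} \text{ which vanish on } W_t\subset X^k\right\}
$$
If $F$ is very ample, let $\Sigma_t$ be the \textbf{secant variety} swept out by the spans of $t$ points of $X$, and let $\BC[\Sigma_t]$ be its homogeneous coordinate ring. A form of degree $k$ vanishes on $\Sigma_t$ if and only if its polarization vanishes on $W_t$. Thus the $\fS_k$-invariant part of $Q_{t,k}$ is $\BC[\Sigma_t]_k$.

\begin{theorem}
\label{thm:positive}
Fix a smooth projective surface $X$, an ample line bundle $\CO(1)$ and an integer $n \geq 1$. There exists $m_0$ with the following property. For $F=\CO(m)$ with $m\geq m_0$, and for every $k\geq 1$, there is an $\fS_k$-equivariant isomorphism:
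\begin{equation}
\label{eqn:positive}
H^*\left(X^{[n]},(F^{[n]})^{\otimes k}\right) \cong \bigoplus_{j=0}^{n-1} \Sym^j\oH \otimes Q_{n-j,k}
\end{equation}
The cohomology of every Schur functor of $F^{[n]}$ is obtained by taking multiplicity spaces for $\fS_k$. In particular:
$$
H^i\left(X^{[n]},S^kF^{[n]}\right) \cong \bigoplus_{\substack{a+2b=i\\ a+b<n}} \Lambda^aH^1(X,\CO_X)\otimes S^bH^2(X,\CO_X)\otimes \BC[\Sigma_{n-a-b}]_k
$$
\end{theorem}

\subsection{}
We choose $m_0$ so that two conditions hold for all $m\geq m_0$. First, $F$ is very ample, and $V\otimes \CO\rightarrow F^{[t]}$ is surjective on $X^{[t]}$ for all $t\leq n$. Second:
\begin{equation}
\label{eqn:serre}
H^i(X^k,\CJ_t\otimes F^{\boxtimes k})=0 \qquad \text{for } i>0, \quad 0\leq t\leq n, \quad 1\leq k\leq 3n
\end{equation}
Only finitely many sheaves occur in \eqref{eqn:serre}, so such an $m_0$ exists. To pass to larger $k$, we use tensor powers of the kernel of the evaluation map, which also play a central role in \cite{CLPS}.

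For $0\leq t\leq n$ and $T\subset [k]$, let $\CB_{t,T} = \rho_*((F^{[t]})^{\otimes T})$ on $X^{(t)}$. It inherits the filtration $\CF^\bullet$ of Section \ref{sec:filtration}, where we now put $\CF^0=\CB_{t,T}$, and $\CF^1=0$ if $T$ is empty. Let $\CC_{t,T} = \CF^t\CB_{t,T}$. For $T$ nonempty, Theorem \ref{thm:filtration} gives:
\begin{equation}
\label{eqn:same}
H^*(X^{(t)},\CC_{t,T}) = H^*(X^T,\CG_t\otimes F^{\boxtimes T})
\end{equation}
Applying $\rho_*$ to the terms of $[V\otimes \CO\rightarrow F^{[t]}]^{\otimes k}$ yields a complex $\CB_t^\bullet$ in degrees $0,\dots,k$, with:
$$
\CB_t^l = \bigoplus_{|T|=l} \CB_{t,T}\otimes V^{\otimes ([k]\setminus T)}
$$
Forgetting a marked point cannot increase the number of blocks, so the differential preserves the filtration. Let $\CC_t^\bullet = \CF^t\CB_t^\bullet$ be the subcomplex formed by the sheaves $\CC_{t,T}$.

\begin{lemma}
\label{lem:bound}
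For $0\leq t\leq n$ and any $k$, we have $\BH^i(X^{(t)},\CC_t^\bullet)=0$ if $i>3t$.
\end{lemma}

\begin{proof}
We use induction on $t$. The complex $\CC_0^\bullet$ is the vector space $V^{\otimes k}$ in degree $0$. Let $t\geq 1$, and let $M$ be the kernel of $V\otimes \CO\rightarrow F^{[t]}$. By \eqref{eqn:haiman}, the hypercohomology of $\CB_t^\bullet$ is $H^*(X^{[t]},M^{\otimes k})$, which vanishes above degree $2t$.

By Theorem \ref{thm:filtration}, the quotient $\CB_t^\bullet/\CC_t^\bullet$ is filtered by the complexes:
$$
\sigma_*\left(\CC_s^\bullet \boxtimes \CO_{X^{(t-s)}}\right), \qquad 0\leq s<t
$$
The identification respects the differentials. Indeed, on $\CF^s/\CF^{s+1}$ the differential multiplies by a section $v(x_i)$ on those $Y_\alpha$ where the new index $i$ joins an existing block, and gives zero on the others. It does not involve the residual cycle $\eta$.

By induction and the K\"unneth formula, these complexes have no hypercohomology above degree $3s+2(t-s)\leq 3t-1$. The long exact sequence gives the result.
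\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Fix $1\leq t\leq n$. We prove the following two statements by induction on $k$:

\begin{itemize}
\item[(a)] $H^i(X^k,\CG_t\otimes F^{\boxtimes k})=0$ for $i>0$,

\item[(b)] $H^0(X^k,\CJ_{t-1}\otimes F^{\boxtimes k}) \rightarrow H^0(X^k,\CG_t\otimes F^{\boxtimes k})$ is surjective.
\end{itemize}

For $k\leq 3n$, both follow from \eqref{eqn:serre}. Let $k>3n$, and let $\overline{\CC}{}^\bullet$ be the quotient of $\CC_t^\bullet$ by its last term $\CC_{t,[k]}$. By \eqref{eqn:same} and the induction hypothesis, the terms of $\overline{\CC}{}^\bullet$ have no higher cohomology. So its hypercohomology vanishes in degrees $\geq k$, and in degree $k-1$ it is a quotient of $H^0(\CC_t^{k-1})$. For $i\geq 0$, consider the exact sequence:
$$
\BH^{k-1+i}\left(\overline{\CC}{}^\bullet\right) \longrightarrow H^i\left(\CC_{t,[k]}\right) \longrightarrow \BH^{k+i}\left(\CC_t^\bullet\right)
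$$
The group on the right is zero by Lemma \ref{lem:bound}. For $i>0$, this proves (a). For $i=0$, it shows that the sections of $\CG_t\otimes F^{\boxtimes k}$ are spanned by products $v(x_l)\cdot g$, where $v\in V$ and $g$ is a section of the analogous sheaf in the other $k-1$ variables. By induction, $g$ lifts to an element of $V^{\otimes (k-1)}$ which vanishes on $W_{t-1}\subset X^{k-1}$. Its product with $v(x_l)$ vanishes on $W_{t-1}\subset X^k$, and this proves (b).

For $t\leq n$, the sheaf $\CO_{W_t}$ is filtered by $\CG_1,\dots,\CG_t$. By (a), its twist by $F^{\boxtimes k}$ has no higher cohomology. By (b), all global sections of this twist come from $V^{\otimes k}$, so they form the space $Q_{t,k}$. The spectral sequence of Corollary \ref{cor:main} is therefore concentrated in the column $p=0$, and \eqref{eqn:positive} follows.
\end{proof}

\end{document}
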